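\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\hs{\mathcal{S}}
\def\hb{\mathcal{B}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}

\title{\bf\Large Inversive planes are optimal cover-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\hf\subset 2^{[n]}$ is $r$-cover-free if none of its members lies in
the union of $r$ others. Let $f_r(n)$ be the largest size of such a family. In
1985 Erd\H{o}s, Frankl and F\"uredi studied $f_r(n)$ for $n$ of order $r^2$.
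Their conjecture that $f_r(n)=n$ for $n<(r+1)^2$ was proved recently. The next
critical point is $n=4r^2+1$. There the inversive planes have about $8r^3$
members, while F\"uredi's general upper bound is $O(r^{16})$.

We prove two results. First, $f_r(n)\le\binom n3/\binom{2r+1}{3}$ for large $r$
and $4r^2\le n\le\frac{17}{4}r^2$, with equality only for Steiner systems. Hence
inversive planes of large even order are optimal, and the quadratic codes of
Kautz and Singleton are asymptotically optimal in this range. Second,
$f_r(cr^2)=O(r^{\ell+1})$ whenever $\ell\ge2$ and $c<\ee\ell$.
\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$, $2^Y$ for the power set of $Y$, and
$\binom Yk$ for the family of $k$-subsets of $Y$. A family $\hf\subset2^{[n]}$
is {\it $r$-cover-free} if no member is contained in the union of at most $r$
other members. Its maximum possible size is denoted by $f_r(n)$. A non-integer
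argument is rounded down.

For $r=1$ these families are the antichains. For $r\ge2$ they were introduced by
Kautz and Singleton \cite{KS} as superimposed codes. They are also the disjunct
matrices of non-adaptive group testing. We begin with the classical
constructions.

\begin{example}[\cite{KS}, \cite{EFF}]\label{ex}
If all members of $\hf$ have $\ell r+1$ points and any two of them have at most
$\ell$ points in common, then $\hf$ is $r$-cover-free. Here are two instances.

(i) A {\it Steiner system} $S(\ell+1,\ell r+1,n)$, in which every
$(\ell+1)$-set lies in exactly one member. The systems $S(2,q,q^2)$ are the
affine planes of order $q$, and the systems $S(3,q+1,q^2+1)$ are the
{\it inversive planes} of order $q$. Both exist for all prime powers $q$.

(ii) For a prime $q>\ell r$, the graphs of the polynomials of degree at most
$\ell$ over $\mathbb F_q$, restricted to $\ell r+1$ fixed arguments. These are
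$q^{\ell+1}$ sets on $(\ell r+1)q$ points.
\end{example}

By (ii) and the prime number theorem, as $r\to\infty$,
\begin{equation}\label{eq-KS}
f_r(cr^2)\ge(1-o(1))\left(\frac{cr}{\ell}\right)^{\ell+1}
\quad\mbox{for fixed }c>\ell^2 .
\end{equation}
Upper bounds on $f_r(n)$ were proved by D'yachkov and Rykov \cite{DR}, by
Erd\H{o}s, Frankl and F\"uredi \cite{EFF} and by Ruszink\'o \cite{R}. The
following one is particularly simple to state.

\begin{thm}[\cite{Fu}]\label{thm-Fu}
For $n>r$ and $t=\lceil (n-r)/\binom{r+1}{2}\rceil$ one has
$f_r(n)\le r+\binom nt$.
\end{thm}

Thus $f_r(cr^2)$ lies between $r^{\sqrt c+O(1)}$ and $r^{4c+O(1)}$. The problem
of estimating $f_r(n)$ in this range goes back to \cite{EFF}. Example \ref{ex}
has critical points at $n\approx r^2,4r^2,9r^2,\ldots$, and the first of them is
the subject of a well-known conjecture.

\begin{conj}[\cite{EFF}]\label{conj-EFF}
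If $n<(r+1)^2$, then $f_r(n)=n$.
\end{conj}

Shangguan and Ge \cite{SG} proved this for $n<\frac{15+\sqrt{33}}{24}r^2$. Huang
and Liu \cite{HL} reached $n<r^2+r+2$, and shortly afterwards Hu and Zhang
settled the conjecture.

\begin{thm}[\cite{HZ}]
Conjecture \ref{conj-EFF} holds.
\end{thm}

Our subject is the second critical point. An inversive plane of order $2r$ has
$2r(4r^2+1)$ members on $4r^2+1$ points, whereas Theorem \ref{thm-Fu} gives only
$f_r(4r^2+1)=O(r^{16})$. We close this gap completely for large $r$. Nothing is
assumed about the sizes of the members.

\begin{thm}\label{thm-main}
There is an $r_0$ with the following property. If $r\ge r_0$,
$4r^2\le n\le\frac{17}{4}r^2$ and $\hf\subset2^{[n]}$ is $r$-cover-free, then
\begin{equation}\label{eq-main}
|\hf|\le\binom n3\Big/\binom{2r+1}{3}.
\end{equation}
Equality holds if and only if $\hf$ is a Steiner system $S(3,2r+1,n)$.
\end{thm}

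\begin{cor}\label{cor-main}
{\rm(i)} For $r\ge r_0$ one has $f_r(4r^2+1)\le2r(4r^2+1)$, with equality if and
only if $r$ is a power of $2$. In that case the extremal families are the
inversive planes of order $2r$.

{\rm(ii)} For fixed $4<c\le\frac{17}{4}$ one has
$f_r(cr^2)=\left(\frac{c^3}{8}+o(1)\right)r^3$.
\end{cor}

For larger $c$ we lower the exponent $4c+O(1)$ to $c/\ee+O(1)$.

\begin{thm}\label{thm-main1}
Let $\ell\ge2$ and $0<c<\ee\ell$ be fixed. Then $f_r(cr^2)=O(r^{\ell+1})$. In
particular, $f_r(cr^2)=\Theta(r^3)$ for $4<c<2\ee$.
\end{thm}

Our plan shares its starting point with the stability proof of Frankl and Wang \cite{FW} for
Helly-type and triangle-free families, which builds on \cite{BD} and \cite{MV}.
They separate, in every link, the sets lying in a single member from the
remaining ones, and count in two ways. Near equality yields an approximate
structure, which is then made exact. Sets lying in a single member are also the
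standard tool for cover-free families, see \cite{EFF} and \cite{FF}. What we add
is a way to count the remaining sets fractionally in each link, and a covering
lemma which shows that this count is large.

\begin{defn}
Let $F\in\hf$. A subset of $F$ is {\it shared} if it lies in another member of
$\hf$, and {\it unique} otherwise. A point $z$ is unique if $\{z\}$ is.

Fix $\ell\ge2$ and put $N=n-\ell$. Let $X\in\binom F\ell$ be shared. Assign
non-negative weights of sum at most $1$ to the members $F'\ne F$ containing $X$,
and let $\pi(z)$ be the weight of those containing $z$. Define $v(X,F)$ as the
least $v\ge0$ such that, for some choice of the weights,
\begin{equation}\label{eq-v}
\sum_{z\in F\setminus X}\frac{1}{v+N\pi(z)}\le1 .
\end{equation}
Here $1/0=\infty$, and the minimum exists by compactness. If $X$ is unique, put
$v(X,F)=N$ and $\pi=0$; then \eqref{eq-v} holds as well. Finally, set
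\[
w(F)=\sum_{X\in\binom F\ell}v(X,F).
\]
\end{defn}

We call an $r$-cover-free family {\it minimal} if, for every member $F$ and every
$z\in F$, the set $F\setminus\{z\}$ is covered by at most $r$ other members.
Theorem \ref{thm-main} follows from the next two lemmas.

\begin{lem}\label{lem-key1}
For every $X\in\binom{[n]}\ell$ one has $\sum_{X\subset F\in\hf}v(X,F)\le n-\ell$.
\end{lem}

\begin{lem}\label{lem-key2}
Let $\ell=2$, let $r$ be sufficiently large and $4r^2\le n\le\frac{17}4r^2$.
Suppose that $\hf\subset2^{[n]}$ is a minimal $r$-cover-free family and
$F\in\hf$ has no unique point. Then
\[
w(F)\ge3\binom{2r+1}{3}=r(4r^2-1).
\]
If equality holds, then $|F|=2r+1$ and all triples in $F$ are unique.
\end{lem}

\section{Proofs of Lemma \ref{lem-key1} and Theorem \ref{thm-main} and preliminaries}

\begin{proof}[Proof of Lemma \ref{lem-key1}]
We may assume that $X$ lies in at least two members. Write $v_F=v(X,F)$ and
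suppose that $S=\sum_Fv_F>N$. For $z\notin X$ let $d(z)$ be the sum of $v_F$
over the members containing $X\cup\{z\}$.

Take $F$ with $v_F>0$ and give every other member $F'\supset X$ the weight
$v_{F'}/S$. Since $Nv_F/S<v_F$, the minimality of $v_F$ gives
\[
1<\sum_{z\in F\setminus X}\frac1{Nv_F/S+N\pi(z)}
=\frac SN\sum_{z\in F\setminus X}\frac1{d(z)} .
\]
Multiply by $v_F$ and sum over these $F$. Each of the $N$ points $z$ contributes
at most $S/N$ to the right side. Thus $S<S$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $J=\binom n3/\binom{2r+1}3$ and note that $J>n$. As long as some
$F\setminus\{z\}$ is not covered by at most $r$ other members, replace $F$ by
$F\setminus\{z\}$. This keeps the family $r$-cover-free and does not change its
size. We end with a minimal family $\hf'$.

By minimality, a member of $\hf'$ with a unique point is a singleton. Suppose
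that there are $j$ singletons. The other members avoid these $j$ points, so
Lemmas \ref{lem-key1} and \ref{lem-key2} give
\[
(|\hf|-j)\cdot3\binom{2r+1}3\le(n-2)\binom{n-j}2\le\frac{n-j}{n}\cdot3\binom n3 .
\]
Hence $|\hf|\le J-j(J/n-1)\le J$.

Assume that $|\hf|=J$. Then $j=0$, every member of $\hf'$ has $2r+1$ points, and
no triple lies in two members. So $\hf'$ is a Steiner system. If $\hf\ne\hf'$,
then just before the last replacement we had the family $\hf'$ with one member
$F$ enlarged to $F\cup\{z\}$. Let $F'\in\hf'$ contain $z$ and two points of $F$.
The other $2r-2$ points of $F'$ form $r-1$ pairs, and each pair lies in a member
different from $F'$. Thus $F'$ was covered by at most $r$ other members, a
contradiction. Conversely, Steiner systems attain \eqref{eq-main} by
Example \ref{ex}.
\end{proof}

Part (ii) of Corollary \ref{cor-main} follows from \eqref{eq-KS} and
\eqref{eq-main}. For part (i) we use, in addition, Dembowski's theorem \cite{D}
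that if the order of an inversive plane is even, then it is a power of $2$.

From now on $F$ is a member of an $r$-cover-free family and has no unique point.
For $Y\subset F$ let $\rho(Y)$ be the least number of shared sets covering $Y$.
Then $\rho(Y)\le|Y|$ and $\rho(F)>r$. We write $v_X=v(X,F)$, fix a corresponding
function $\pi_X$ in \eqref{eq-v}, and put
\[
\Sigma_X(Y)=\sum_{z\in Y\setminus X}\frac1{v_X+N\pi_X(z)},
\qquad\mbox{so that }\Sigma_X(F)\le1 .
\]
If $X\cup\{z\}$ is unique, then $\pi_X(z)=0$. Hence $v_X$ is at least the number
of such points $z$, and every unique $(\ell+1)$-subset of $F$ contributes at
least $\ell+1$ to $w(F)$.

The next fact is the Cauchy--Schwarz argument behind Johnson's bound \cite{J}.

\begin{fact}\label{fact-CS}
Let $\emptyset\ne Y\subset F\setminus X$, $\Sigma_X(Y)\le\beta$ and
$\beta v_X\le|Y|/2$. Then some shared set contains $X$ and at least
$|Y|^2/(2\beta n)$ points of $Y$.
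\end{fact}

\begin{proof}
We have $|Y|^2\le\beta\big(v_X|Y|+N\sum_{z\in Y}\pi_X(z)\big)$. So
$\sum_{z\in Y}\pi_X(z)\ge|Y|^2/(2\beta n)$. This sum is at most the maximum of
$|F'\cap Y|$ over the members $F'\ne F$ containing $X$.
\end{proof}

\begin{fact}\label{fact-greedy}
Suppose that, as long as $|Y|>y$, one step removes at least $|Y|^2/Q$ points from
$Y$. Then the process takes at most $Q/y+1$ steps.
\end{fact}

\begin{proof}
Each step increases $1/|Y|$ by at least $1/Q$.
\end{proof}

We shall apply the covering theorem of Frankl and R\"odl \cite{FR} and Pippenger
in the fractional form given by Kahn.

\begin{thm}[\cite{K}, see also \cite{KK}]\label{thm-Kahn}
For all $K$ and $\eps>0$ there is an $\alpha>0$ such that the following holds.
Consider a hypergraph whose edges have size at most $K$ and carry non-negative
weights of sum $W$. Suppose that the edges through any vertex have weight at
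least $1$ in total, and the edges through any two distinct vertices have weight
at most $\alpha$ in total. Then the vertices can be covered by at most
$(1+\eps)W$ edges.
\end{thm}

Let $t^+=\max\{t,0\}$. For $0\le b\le a$ define
\[
\phi(a,b)=\inf_{\theta\ge0}\,(a\ee^{-\theta}+b\theta)=b+b\ln(a/b),
\qquad\phi(a,0)=0 .
\]
This function is continuous, concave and homogeneous of degree one, and
$b\le\phi(a,b)\le a$. Moreover, for $\theta\ge0$,
\begin{equation}\label{eq-phi}
\max_{0\le b\le a\le1}\big(\phi(a,b)-b\theta-a\kappa\big)=(\ee^{-\theta}-\kappa)^+ .
\end{equation}
For a function $g$ on a set $V$ and $Y\subset V$ we write
$g(Y)=\sum_{z\in Y}g(z)$, $\int_Yg=g(Y)/r$ and $\int g=\int_Vg$. In asymptotic
statements $r\to\infty$, and $n$, $\hf$, $F$ depend on $r$.

Both Lemma \ref{lem-key2} and Theorem \ref{thm-main1} rest on the following lemma.

\begin{lem}\label{lem-weights}
Let $\ell\ge2$ and $c\ge1$ be fixed, $r^2\le n\le cr^2$ and
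$w(F)=O(r^{\ell+1})$. Then there are a set $V\subset F$ with $|V|\le r\log r$,
functions $0\le b\le a\le1/\ell$ on $V$, and numbers $\gamma_X\ge0$ for
$X\in\binom V\ell$, such that
\[
\int\phi(a,b)=1-o(1),\qquad\sum_X\gamma_X=o(r^\ell),
\]
and for all $X\in\binom V\ell$ and $Y\subset V$,
\begin{equation}\label{eq-local}
\left(\int_Y\sqrt b\right)^2\le
\Sigma_X(Y)\left(\frac{v_X}{r}\int b+c\big(1-a(X)\big)\right)+\gamma_X .
\end{equation}
\end{lem}

Let $g\colon V\to[0,1]$ and $G=\int g$. Take $Y=V$ in \eqref{eq-local}, use
$\Sigma_X(V)\le1$, multiply by $\ell!\,r^{-\ell}\prod_{z\in X}g(z)$ and sum over
$X$. Since $|V|\le r\log r$, the $\ell$-tuples with a repeated point contribute
$o(1)$. We obtain
\begin{equation}\label{eq-global}
G^\ell\left(\int\sqrt b\right)^2\le\frac{\ell!\,w(F)}{r^{\ell+1}}\int b
+c\left(G^\ell-\ell G^{\ell-1}\int ga\right)+o(1).
\end{equation}

\section{Proof of Lemma \ref{lem-weights}}

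We first prove a covering lemma. It concerns sets $X\cup L$ in which the parts
$X$ are well spread, while the parts $L$ may have large codegrees. Roughly
speaking, one may choose the parts $L$ at random and then place the parts $X$ on
the points that were missed.

Let $\hs\subset2^V$ be closed under taking subsets and contain all singletons. A
{\it flag} is a pair $f=(X,L)$ of disjoint sets with $|X|=\ell$ and
$X\cup L\in\hs$. Given non-negative weights $x(f)$, let $\kappa(z)$ be the total
weight of the flags with $z\in X$, and $\theta(z)$ the total weight of the flags
with $z\in L$.

\begin{lem}\label{lem-round}
Let $K\ge\ell\ge2$ and $0<\eps<1$ be fixed and let $r$ be sufficiently large.
Suppose that $|V|\le Kr$, that all members of $\hs$ have size at most $K$, and
that for all $X$ and $z$,
\begin{equation}\label{eq-spread}
\sum_Lx(X,L)\le Kr^{1-\ell},\qquad\sum_{L\ni z}x(X,L)\le Kr^{-\ell}.
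\end{equation}
Then $V$ can be covered by at most
\[
\sum_fx(f)+\sum_{z\in V}\big(\ee^{-\theta(z)}-\kappa(z)\big)^++\eps r
\]
members of $\hs$.
\end{lem}

\begin{proof}
In this proof the constants in $O(\cdot)$ depend only on $K$ and $\ell$. It
suffices to obtain the error $O(\eps r)$. By \eqref{eq-spread}, the total weight
is $O(r)$, and $\kappa(z)$ and $\theta(z)$ are $O(1)$. Also, for $y\ne z$,
\begin{equation}\label{eq-codeg}
\mbox{the flags with $y\in X$ and $z\in X\cup L$ have total weight }O(1/r).
\end{equation}

\medskip\noindent{\bf Step 1. Blocks.}
For $y\ne z$ let $\lambda(y,z)$ be the total weight of the flags with $y,z\in L$.
Then $\sum_z\lambda(y,z)=O(1)$ for each $y$. Fix constants
$1=\delta_0>\delta_1>\cdots>\delta_{\lceil1/\eps\rceil}>0$, each sufficiently
small in terms of the preceding one and of $K,\ell,\eps$. By the pigeonhole
principle there are two consecutive ones, $\delta>\delta'$, such that
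\begin{equation}\label{eq-gap}
\sum_{\delta'<\lambda(y,z)\le\delta}\lambda(y,z)=O(\eps r).
\end{equation}

Join $y$ and $z$ if $\lambda(y,z)>\delta$. The resulting graph $\Gamma$ has
maximum degree $O(1/\delta)$. A {\it block} is a non-empty set of at most $K$
points which induces a connected subgraph of $\Gamma$. Every point lies in at
most $D$ blocks, where $D\ge1$ depends only on $\delta,K,\ell$. Put
$\eta=\eps/D$.

The {\it blocks of a flag} $(X,L)$ are the components of $\Gamma[L]$. Let
$\theta_Q$ be the total weight of the flags which have $Q$ as one of their
blocks. Then $\sum_{Q\ni z}\theta_Q=\theta(z)$. Call a flag $(X,L)$ {\it good} if
\begin{itemize}
\item[(a)] each of its blocks $Q$ has $\theta_Q\ge\eta$;
\item[(b)] $\lambda(y,z)\le\delta'$ whenever $y$ and $z$ lie in two different
blocks of the flag;
\item[(c)] no block at all contains two points of $X$.
\end{itemize}
The flags violating (a) have weight at most $\eta D|V|=O(\eps r)$. Those
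violating (b) have weight $O(\eps r)$ by \eqref{eq-gap}. Those violating (c) have
weight $O(D)$ by \eqref{eq-codeg}. So the flags that are not good have total
weight $O(\eps r)$.

An {\it item} is either a point of $V$ or a block $Q$ with $\theta_Q\ge\eta$. We
regard the point $z$ and the block $\{z\}$ as different items. There are $O(Dr)$
items. The items of a good flag $f$ are its blocks and the points of $X$; there
are at most $K$ of them, and we write $i\in f$ if $i$ is one of them. By (b) and
\eqref{eq-codeg}, for large $r$,
\begin{equation}\label{eq-two}
\mbox{the good flags containing two given items have total weight at most }\delta'.
\end{equation}

\medskip\noindent{\bf Step 2. A random choice.}
Select each block $Q$ independently with probability $1-\ee^{-\theta_Q}$. A block
item is {\it present} if it is selected. A point is {\it present} if it lies in
no selected block. Let $\chi_i$ be the indicator that the item $i$ is present,
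and $p_i=\E\chi_i$. Then
\[
p_Q=1-\ee^{-\theta_Q}\le\theta_Q,\qquad p_z=\ee^{-\theta(z)} .
\]
All $p_i$ are at least some $p_0>0$ depending only on $\eta,K,\ell$.

The variable $\chi_i$ is determined by the choices made on a set $\hb_i$ of at
most $D$ blocks. Namely, $\hb_Q=\{Q\}$, and $\hb_z$ consists of the blocks
containing $z$. For a good flag $f$ the sets $\hb_i$, $i\in f$, are pairwise
disjoint, by (c) and $X\cap L=\emptyset$. So the variables $\chi_i$, $i\in f$,
are independent. Give every good flag the new weight
\[
x'(f)=x(f)\prod_{i\in f}\frac{\chi_i}{p_i},\qquad\mbox{for which }\E x'(f)=x(f).
\]

\medskip\noindent{\bf Step 3. Degrees.}
For an item $i$ put
\[
Z_i=\sum_{f\ni i}x(f)\prod_{j\in f,\,j\ne i}\frac{\chi_j}{p_j},
\qquad d_i=\sum_{f\ni i}x(f),
\]
where both sums run over good flags. Then $Z_i$ is independent of $\chi_i$, and
$\E Z_i=d_i=O(1)$. If $i$ is present, the flags containing it have new weight
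$Z_i/p_i$ in total.

The terms of $Z_i$ belonging to $f$ and $f'$ are independent unless
$\hb_j\cap\hb_{j'}\ne\emptyset$ for some $j\in f$ and $j'\in f'$, both different
from $i$. For a given $f$ there are at most $K(K+1)D$ such items $j'$. Hence
\eqref{eq-two} gives
\[
\operatorname{Var}Z_i\le d_i\,K(K+1)D\,\delta'p_0^{-2K}\le\eta^2 ,
\]
because $\delta'$ is small in terms of $\delta$. Define the {\it deficit} of $i$
as $\chi_i(1-Z_i/p_i)^+$. Its expectation is
\[
\E(p_i-Z_i)^+\le(p_i-d_i)^++\eta .
\]
Now $d_Q$ and $d_z$ fall short of $\theta_Q$ and $\kappa(z)$ only because of the
flags that are not good. Since $p_Q\le\theta_Q$, the expected total deficit is at
most $\sum_z(\ee^{-\theta(z)}-\kappa(z))^++O(\eps r)$.

\medskip\noindent{\bf Step 4. The cover.}
Form a hypergraph on the present items. Every good flag all of whose items are
present gives an edge of weight $x'(f)$. Every present item gives a singleton
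edge whose weight is its deficit. The edges through each vertex have weight at
least $1$. By \eqref{eq-two}, the edges through two vertices have weight at most
$\delta'p_0^{-K}$. This is small enough for Theorem \ref{thm-Kahn}, so the
present items can be covered by at most $(1+\eps)W$ edges, where $W$ is the total
weight.

Each of these edges corresponds to a member of $\hs$: a set $X\cup L$, a selected
block or a singleton. Add the selected blocks with $\theta_Q<\eta$. They belong
to $\hs$, and their expected number is at most $\eta D|V|=O(\eps r)$. Every point
is present or lies in a selected block, so we have covered $V$. Finally,
\[
\E W\le\sum_fx(f)+\sum_z\big(\ee^{-\theta(z)}-\kappa(z)\big)^++O(\eps r)=O(r),
\]
and the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-weights}]
Fix a small $\eps>0$. For large $r$ we find $V,a,b,\gamma_X$ satisfying
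\eqref{eq-local} with $|V|=O_\eps(r)$, $\int\phi(a,b)=1-3\eps$ and
$\sum\gamma_X\le\eps r^\ell$. The lemma then follows by letting $\eps$ tend to
$0$ slowly. Below, $t$, $K$ and $M$ are large constants, chosen in this order.

\begin{claim}\label{claim-clean}
There is a set $V\subset F$ such that $|V|\le tr$, $\rho(V)\ge(1-\eps)r$, and
every shared subset of $V$ has at most $K$ points.
\end{claim}

\begin{proof}
Let $Y\subset F$ and $|Y|>tr$. As $w(F)=O(r^{\ell+1})$ and $t$ is large, some
$X\in\binom Y\ell$ has $v_X\le|Y|/4$. Apply Fact \ref{fact-CS} to $Y\setminus X$
with $\beta=1$. It gives a shared set with at least $|Y|^2/(3n)$ points in $Y$.
Starting from $F$, remove such sets until at most $tr$ points remain. By Fact
\ref{fact-greedy} this takes at most $3cr/t+1$ steps. Then remove shared sets of
more than $K$ remaining points for as long as possible. This takes at most $tr/K$
steps. Altogether at most $\eps r$ shared sets were removed, and $\rho(F)>r$.
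\end{proof}

For $X\in\binom V\ell$ and $z\in V\setminus X$ put
$\tilde\pi_X(z)=\min\{\pi_X(z),M/r\}$, and let $\tilde\pi_X=0$ on $X$. If $X$ is
shared, there is a random set $L_X\subset V\setminus X$ such that $X\cup L_X$ is
shared and $\Pr(z\in L_X)=\tilde\pi_X(z)$. Indeed, pick $F'$ according to the
weights defining $\pi_X$, and keep each point $z$ of $(F'\cap V)\setminus X$ with
probability $\tilde\pi_X(z)/\pi_X(z)$. With the remaining probability take
$L_X=\emptyset$.

Let $0\le x_X\le Mr^{1-\ell}$ be arbitrary numbers indexed by the shared sets
$X\in\binom V\ell$. Apply Lemma \ref{lem-round} to the shared subsets of $V$ and
the weights $x_X\Pr(L_X=L)$, with $M^2$ in place of $K$. In view of
\eqref{eq-phi} and Claim \ref{claim-clean}, we get
\[
\max_{0\le b\le a\le1}\left\{\sum_{z\in V}\phi(a(z),b(z))
+\sum_Xx_X\Big(1-a(X)-\sum_zb(z)\tilde\pi_X(z)\Big)\right\}\ge(1-2\eps)r ,
\]
where the maximum is over functions $a,b$ on $V$. The expression in braces is
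linear in $(x_X)$, and continuous and concave in $(a,b)$. By the minimax theorem,
one pair $(a,b)$ works for all $(x_X)$. For this pair and $X\in\binom V\ell$ set
\[
h_X=\Big(a(X)+\sum_zb(z)\tilde\pi_X(z)-1\Big)^+ .
\]
Take $x_X=Mr^{1-\ell}$ if $h_X>0$ and $x_X=0$ otherwise. Since
$\phi(a,b)\le1$, we find that $\int\phi(a,b)\ge1-2\eps$ and that the sum of $h_X$
over the shared sets $X$ is at most $tr^\ell/M$. There are at most
$w(F)/N=O(r^{\ell-1})$ unique sets $X$, and each has $h_X\le\ell$. Thus
\begin{equation}\label{eq-h}
\sum_{X\in\binom V\ell}h_X\le\frac{2t}{M}\,r^\ell .
\end{equation}

Next we arrange that $a\le1/\ell$. Let $U=\{z\colon a(z)>1/\ell\}$ and
$u=\sum_{z\in U}(a(z)-1/\ell)$. We claim that $u\le\eps r$. This is clear if
$|U|\le\eps r$. Otherwise it follows from \eqref{eq-h} for large $M$, because
$\sum_{X\subset U}h_X\ge\binom{|U|-1}{\ell-1}u$. At each $z\in U$ divide $a(z)$
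and $b(z)$ by $\ell a(z)$. As $\phi$ is homogeneous and at most $a$, this lowers
$\int\phi(a,b)$ by at most $u/r\le\eps$. Then scale $a$ and $b$ down so that
$\int\phi(a,b)=1-3\eps$. These changes do not increase any $h_X$, so
\eqref{eq-h} remains true. Note that $\int b\le1$.

Now let $Y\subset V$. Since $N\le cr^2$,
\[
\sum_{z\in Y\setminus X}\frac1{v_X+cr^2\tilde\pi_X(z)}
\le\Sigma_X(Y)+\frac{|V|}{cMr}\le\Sigma_X(Y)+\frac tM .
\]
Hence the Cauchy--Schwarz inequality gives
\[
\left(\int_{Y\setminus X}\sqrt b\right)^2\le
\left(\Sigma_X(Y)+\frac tM\right)
\left(\frac{v_X}r\int b+c\big(1-a(X)+h_X\big)\right).
\]
Replacing $Y\setminus X$ by $Y$ increases the left side by at most $2\ell t/r$.
So \eqref{eq-local} holds with
\[
\gamma_X=2ch_X+\frac tM\left(\frac{v_X}r+c\right)+\frac{2\ell t}r .
\]
By \eqref{eq-h}, $w(F)=O(r^{\ell+1})$ and $|V|\le tr$, we have
$\sum\gamma_X\le\eps r^\ell$ once $M$ and then $r$ are large.
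\end{proof}

\section{Proof of Lemma \ref{lem-key2}}

Throughout this section $\ell=2$ and $c=17/4$. The following elementary
inequality is proved in Section 6.

\begin{lem}\label{lem-ineq}
Let $y>0$, $p=y+y^2$ and $\xi_0=1-2p/c$. If $0\le s\le\sqrt\xi\le1$, then
\begin{equation}\label{eq-ineq}
(1+p)\,\phi(\xi,s^2)+\frac{s(1-s)^2}{100}\le2s-y^2s^2+\frac{cy}2(\xi-\xi_0)^+ .
\end{equation}
\end{lem}

We use it to find the approximate structure of a member of small weight.

\begin{lem}\label{lem-stab}
Suppose that $4r^2\le n\le cr^2$ and $w(F)\le4r^3$. Then there are a set
$I\subset F$ with $|I|=(2+o(1))r$ and a positive $\beta=o(1)$ such that all but
$o(r^2)$ pairs $X\subset I$ satisfy
\begin{equation}\label{eq-regular}
v_X\le3r\quad\mbox{and}\quad\Sigma_X(F\setminus I)\le\beta .
\end{equation}
\end{lem}

\begin{proof}
Take $V,a,b$ from Lemma \ref{lem-weights}. Put $\xi=2a$, $s=\sqrt{2b}$ and
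$\sigma=\int s$. Then $0\le s\le\sqrt\xi\le1$ and $\int\phi(\xi,s^2)=2-o(1)$. In
particular $|V|\ge(2-o(1))r$.

For $G>0$ let $\xi_0(G)$ be the number $\xi_0$ of Lemma \ref{lem-ineq} with
$y=2/G$. It increases with $G$, is negative for $G\le3/2$, and has bounded
derivative for $G\ge1$. List $V$ as $z_1,z_2,\ldots$ in non-increasing order of
$\xi$. Let $h$ be the largest index with $\xi(z_h)\ge\xi_0(h/r)$, and set
\[
H=\{z_1,\ldots,z_h\},\quad G=h/r,\quad y=2/G,\quad p=y+y^2,\quad\xi_0=\xi_0(G).
\]
Then $G\ge1$. Moreover, $\xi\ge\xi_0$ on $H$, and $\xi\le\xi_0+O(1/r)$ on
$V\setminus H$. Therefore
\begin{equation}\label{eq-H}
\frac{cy}2\int(\xi-\xi_0)^+=\frac cG\int_H(\xi-\xi_0)+o(1)
=2p-\frac cG\int_H(1-\xi)+o(1).
\end{equation}
Apply \eqref{eq-global} to the indicator function of $H$, and divide by $G^2$. As
$w(F)\le4r^3$, the result is
\begin{equation}\label{eq-sigma}
\frac{\sigma^2}2\le y^2\int s^2+\frac cG\int_H(1-\xi)+o(1).
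\end{equation}
Now sum \eqref{eq-ineq} over $V$, divide by $r$, and substitute \eqref{eq-H} and
\eqref{eq-sigma}:
\[
2(1+p)+\frac1{100}\int s(1-s)^2\le2\sigma-\frac{\sigma^2}2+2p+o(1).
\]
That is, $\frac12(\sigma-2)^2+\frac1{100}\int s(1-s)^2\le o(1)$.

Let $I=\{z\in V\colon s(z)\ge1-\omega\}$, where $\omega$ tends to $0$
sufficiently slowly. Then $\int_{V\setminus I}s=o(1)$, so $|I|=(2+o(1))r$. On $I$
both $a$ and $b$ equal $\frac12-o(1)$. Also $\int b\le\int\phi(a,b)=1-o(1)$. Thus
\eqref{eq-local} with $Y=I$ shows that all but $o(r^2)$ pairs $X\subset I$
satisfy
\[
v_X\ge\Sigma_X(I)\,v_X\ge(2-o(1))r .
\]
There are $(2+o(1))r^2$ pairs in $I$, and their values $v_X$ add up to at most
$4r^3$. Hence all but $o(r^2)$ of them have $v_X=(2+o(1))r$ and
$\Sigma_X(I)\ge1-o(1)$. Since $\Sigma_X(F)\le1$, this gives \eqref{eq-regular}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key2}]
Consider any sequence of instances with $r\to\infty$ and $w(F)\le r(4r^2-1)$. We
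show that, for large $r$, $|F|=2r+1$ and all triples in $F$ are unique. As every
unique triple contributes at least $3$ to $w(F)$, this proves the lemma.

A unique pair contributes $n-2\ge4r^2-2$ to $w(F)$. So $F$ has at most $r$ unique
pairs. Define the {\it excess} of a collection of pairwise disjoint shared sets
$P_1,\ldots,P_k$, each of size at least $3$, as $\sum_i(|P_i|-2)$. Such a
collection covers at most three times as many points as its excess.

\begin{claim}\label{claim-match}
Let $j\ge0$, $Y\subset F$ and $|Y|\ge r+2+3j$. If $Y$ contains a collection of
excess at least $j$, then $\rho(Y)\le\lceil(|Y|-j)/2\rceil$.
\end{claim}

\begin{proof}
First let $j=0$. The complete graph on $Y$ splits into at least $|Y|-1>r$
matchings of size $\lfloor|Y|/2\rfloor$. One of them has no unique pair, and the
claim follows. In general, shrink or discard sets until the excess is exactly
$j$. If $k$ sets remain, they cover $j+2k\le3j$ points. Apply the case $j=0$ to
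the rest of $Y$.
\end{proof}

We have $|F|\ge r+1$. If $|F|=r+1$, then all pairs in $F$ would be unique, which
is impossible. So Claim \ref{claim-match} and $\rho(F)>r$ give $|F|\ge2r+1$.

Take $I$ and $\beta$ from Lemma \ref{lem-stab}. Call a pair $X\subset I$
{\it regular} if it satisfies \eqref{eq-regular}. Let $T$ be the set of points
$z\in F\setminus I$ such that $X\cup\{z\}$ is shared for at least half of the
pairs $X\subset I$.

For a regular $X$, at most $3\beta r$ points $z\in F\setminus I$ make
$X\cup\{z\}$ unique, since each of them contributes $1/v_X$ to
$\Sigma_X(F\setminus I)$. A point outside $I\cup T$ does so for at least a
$\frac12-o(1)$ fraction of the regular pairs. Counting in two ways, we get
$|F\setminus(I\cup T)|=o(r)$. Hence
\begin{equation}\label{eq-core}
|F\setminus T|=(2+o(1))r .
\end{equation}

\begin{claim}\label{claim-free}
Let $I'\subset I$ and $|I'|\ge1.9r$. Then there are $k=o(r)$ pairwise disjoint
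pairs $X_1,\ldots,X_k\subset I'$ and shared sets $S_i\supset X_i$ such that
$T\subset S_1\cup\cdots\cup S_k$.
\end{claim}

\begin{proof}
We choose the sets one at a time. Let $Y$ be the part of $T$ not yet covered.
While $|Y|>\sqrt\beta\,r$, take a regular pair $X$ among the unused points of
$I'$. Since $\beta v_X\le3\beta r\le|Y|/2$, Fact \ref{fact-CS} provides a shared
set containing $X$ and at least $|Y|^2/(2\beta n)$ points of $Y$. By Fact
\ref{fact-greedy} there are at most $2c\sqrt\beta\,r+1=o(r)$ such steps.

Cover each of the at most $\sqrt\beta\,r$ remaining points $z$ by a shared triple
$X\cup\{z\}$, where $X$ consists of unused points of $I'$. At all times at least
$1.8r$ points of $I'$ are unused, and they span more than $3/4$ of the pairs in
$I$. So a suitable pair $X$ exists at every step of both phases.
\end{proof}

\begin{claim}\label{claim-empty}
$T=\emptyset$ for large $r$.
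\end{claim}

\begin{proof}
Suppose not. Since $\hf$ is minimal, $F\setminus T$ has a partition into at most
$r$ shared sets. On the other hand, Claim \ref{claim-free} gives $\rho(T)=o(r)$,
so $\rho(F\setminus T)\ge r-o(r)$. By \eqref{eq-core} and Claim
\ref{claim-match}, the parts of size at least $3$ have excess $o(r)$. Thus they
cover only $o(r)$ points.

Let $Z$ be the union of the parts of size at most $2$. There are at least
$\lceil|Z|/2\rceil$ such parts, and $|Z\cap I|=(2+o(1))r$. Apply Claim
\ref{claim-free} with $I'=Z\cap I$. We get $k=o(r)$ shared sets covering $T$ and
$2k$ points of $Z$. By Claim \ref{claim-match}, the other $|Z|-2k$ points of $Z$
are covered by $\lceil|Z|/2\rceil-k$ shared sets. Together with the parts of size
at least $3$, this is a cover of $F$ by at most $r$ shared sets, a contradiction.
\end{proof}

By \eqref{eq-core} and Claim \ref{claim-empty}, $|F|=2r+1+j$ with $j\ge0$ and
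$j=o(r)$. By Claim \ref{claim-match}, $F$ contains no collection of excess $j+1$
or more.

Let $z\in F$. By minimality, the $2r+j$ points of $F\setminus\{z\}$ can be
partitioned into at most $r$ shared sets. The parts of size at least $3$ have
excess at least $j$, and hence exactly $j$. Their union $Z_z$ has at most $3j$
points and does not contain $z$. Every shared triple meets $Z_z$, since otherwise
the excess could be raised to $j+1$. In particular, $z$ lies in at most $3j|F|$
shared triples.

This holds for every $z$, and all shared triples meet a fixed set of at most $3j$
points. So there are at most $9j^2|F|$ shared triples. The number of unique
triples is therefore at least
\[
\binom{2r+1+j}3-9j^2|F|\ge\binom{2r+1}3+j\big(2r^2-9j|F|\big).
\]
For large $r$ the last bracket is positive. As $w(F)\le3\binom{2r+1}3$, we must
have $j=0$. Then $|F|=2r+1$ and there are no shared triples.
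\end{proof}

\section{Proof of Theorem \ref{thm-main1}}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
We may assume that $c\ge1$ and $n=\lfloor cr^2\rfloor$. At most $n$ members of an
$r$-cover-free family $\hf\subset2^{[n]}$ have a unique point. By Lemma
\ref{lem-key1},
\[
\sum_{F\in\hf}w(F)\le n\binom n\ell=O(r^{2\ell+2}).
\]
So it suffices to show that $w(F)=\Omega(r^{\ell+1})$ for the members without a
unique point.

Otherwise there is a sequence of such members with $w(F)=o(r^{\ell+1})$. Take
$V,a,b$ from Lemma \ref{lem-weights} and put $P=\int\sqrt b$ and
$Q=\int a\sqrt b$. With $g=\sqrt b$, inequality \eqref{eq-global} becomes
\begin{equation}\label{eq-PQ}
P^\ell\left(P^2+c\ell\,\frac QP-c\right)\le o(1).
\end{equation}
Since $(1+\theta)\ee^{-\theta/2}\le2/\sqrt\ee$ for all $\theta$, we have
$\phi(a,b)\le2\sqrt{ab/\ee}$. By the Cauchy--Schwarz inequality,
\[
P\ge\sqrt{PQ}\ge\int\sqrt{ab}\ge\frac{\sqrt\ee}2-o(1).
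\]
Consequently
\[
P^2+c\ell\,\frac QP\ge2\sqrt{c\ell PQ}\ge\sqrt{\ee c\ell}-o(1).
\]
As $\sqrt{\ee c\ell}>c$, this contradicts \eqref{eq-PQ}. The last statement of
the theorem follows from the case $\ell=2$ and \eqref{eq-KS}.
\end{proof}

\section{Proof of Lemma \ref{lem-ineq}}

\begin{proof}[Proof of Lemma \ref{lem-ineq}]
The case $s=0$ is trivial. Write $s=u\sqrt\xi$ with $u=\ee^{-\theta/2}\in(0,1]$,
so that $\phi(\xi,s^2)=\xi u^2(1+\theta)$. Put
\begin{align*}
\Delta&=2s-y^2s^2+\frac{cy}2(\xi-\xi_0)^+-(1+p)\,\phi(\xi,s^2),\\
R&=s\Big(\big(1-\sqrt\xi\big)+\sqrt\xi\,(1-u)^2\Big).
\end{align*}
Clearly $R\le s$, and $R\ge s(1-s)^2$ by the convexity of the square. We show
that $\Delta\ge R/100$.

For fixed $u$, on the interval $\max\{\xi_0,0\}\le\xi\le1$, the function
$\Delta-R/100$ equals $1.99\,u\sqrt\xi$ plus an affine function of $\xi$. So it
is concave there. It is non-negative at $\xi=0$. Hence only two cases remain.

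\medskip\noindent{\bf Case 1.} $\xi=1$.

Here $s=u$ and $\frac{cy}2(1-\xi_0)=yp$. Using $p=y(1+y)$ we get
\[
\Delta=(1+y)(u-y)^2+2(1+p)\,u\,(1-u+u\ln u).
\]
The function $1-u+u\ln u$ and its derivative vanish at $u=1$, and its second
derivative is at least $1$ on $(0,1]$. So it is at least $(1-u)^2/2$, and
$\Delta\ge u(1-u)^2=R$.

\medskip\noindent{\bf Case 2.} $0<\xi\le\xi_0$.

Let $B=y^2/(1+p)$. The maximum of $(1+B+\theta)\ee^{-\theta/2}$ over all $\theta$
is $2\ee^{(B-1)/2}$. Thus
\[
\frac\Delta s=2-(1+p)\sqrt\xi\,(1+B+\theta)\ee^{-\theta/2}
\ge2-2\sqrt{(1+p)^2\,\xi_0\,\ee^{B-1}} .
\]
Since $2-2\sqrt{0.99}>1/100$, it suffices to prove that
\begin{equation}\label{eq-last}
(1+p)^2\,\xi_0\,\ee^{B-1}\le0.99 .
\end{equation}

We have $B\le p/5$. Indeed, this is equivalent to $y^3+2y^2-3y+1\ge0$, which is
the sum of the inequalities $y^3-y+\frac25\ge0$ and $2y^2-2y+\frac35\ge0$, both
valid for $y>0$. Next, $\xi_0=\frac8{17}\big(\frac{17}8-p\big)$. The inequality
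$x\le k\ee^{x/k-1}$ with $k=\frac{10}{11}$ and $k=\frac{20}9$ gives
\[
\frac{17}8-p\le\frac{10}{11}\,\ee^{1.3375-1.1p},\qquad
1+p\le\frac{20}9\,\ee^{0.45p-0.55}.
\]
In the product the terms with $p$ cancel. So the left side of \eqref{eq-last} is
at most
\[
\frac8{17}\cdot\frac{10}{11}\cdot\frac{400}{81}\cdot\ee^{-0.7625}
<2.113\cdot0.467<0.99 . \qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm-main} is proved only for large $r$, and we have not computed
$r_0$. The constant $17/4$ comes from Lemma \ref{lem-ineq} and has not been
optimized. Some restriction on $n$ is necessary: by \eqref{eq-KS} with $\ell=3$,
the bound \eqref{eq-main} fails for $n=\lfloor cr^2\rfloor$ when $c>9$. For
$c\ge2\ee$ our results do not determine the order of magnitude of $f_r(cr^2)$. We
expect that both ranges can be extended as follows.

\begin{conj}
For large $r$, inequality \eqref{eq-main} holds whenever $4r^2\le n\le6r^2$.
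Moreover, $f_r(cr^2)=O(r^3)$ for every fixed $c<8$.
\end{conj}

\end{document}
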